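\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,fullpage}

\newcommand{\RR}{\mathscr{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\mathcal{A}_{\mathrm{harm}}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\DG}{\mathcal{D}_{\Gamma}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Index}{Index}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
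\numberwithin{equation}{section}

\title{Scattering of harmonic one-forms on Riemann surfaces by way of the Hodge decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schippers and Staubach that the scattering of $L^2$ harmonic one-forms through a system of quasicircles on a compact Riemann surface is governed by a unitary matrix of Schiffer operators. We show that forms on the two sides have the same boundary values exactly when they make up a closed $L^2$ form on the whole surface. The matrix equation is then the Cauchy--Pompeiu formula, and unitarity is the identity $\|\partial u\|=\|\dbar u\|$. Neither side needs to be connected. The index theorems and the norm bound for the generalized period map follow as short consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

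\subsection{Statement of results and literature}

This paper contains a new proof of the main theorem of the scattering theory of E.~Schippers and W.~Staubach \cite{SS}. The setting is a compact Riemann surface $\RR$, cut by finitely many disjoint quasicircles into two sides $\Sigma_1$ and $\Sigma_2$. Each side carries an $L^2$ harmonic one-form $\alpha_k+\ol\beta_k$, where $\alpha_k$ and $\beta_k$ are holomorphic. The two forms share their boundary values, and their cohomology is specified by a harmonic form $\xi+\ol\eta$ on $\RR$. Such a triple is called compatible. The theorem states that an explicit matrix of Schiffer operators takes $(\alpha_1,\alpha_2,\ol\eta)$ to $(\ol\beta_1,\ol\beta_2,\xi)$, and that this matrix is unitary.

We prove the following.
\begin{enumerate}
\item The scattering theorem holds for arbitrary quasicircles and in every genus, without the hypothesis in \cite{SS} that $\Sigma_2$ is connected. Moreover, the matrix equation characterizes compatible triples (Theorem \ref{th:main}).
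\item The Schiffer operator from $\Sigma_1$ to $\Sigma_2$ has index $\frac12(\chi(\Sigma_2)-\chi(\Sigma_1))$. This formula contains both index theorems of \cite{SS} (Theorem \ref{th:index}).
\item The generalized period map of \cite{SS} has norm less than one (Theorem \ref{th:period}).
\end{enumerate}
The first item is our purpose, and the other two are applications. The proof treats the two forms as a single $L^2$ form on $\RR$. Its two halves are described below.

\subsubsection{Overfare and closed forms}

Passing from a harmonic function or form on one side to one with the same boundary values on the other side is called overfare. Its theory was developed in \cite{SStrans,SS}, and appears in revised form in \cite{SSfun,SSform}. We replace that theory by one lemma: two harmonic functions of finite energy have the same boundary values if and only if together they form a Sobolev function on $\RR$. It follows that two harmonic one-forms have the same boundary values if and only if together they are weakly closed.

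The techniques in this step are familiar. One direction of the lemma adapts the classical proof that quasicircles are removable, by absolute continuity on lines. The other uses Lebesgue points. Traces defined by averages over disks were used for related gluing problems on chord-arc curves by F.~Viklund and Y.~Wang \cite{VW}.

\subsubsection{Scattering matrix and unitarity}

In \cite{SS}, and in the later account \cite{SSI,SSII}, the matrix equation is reached through a jump formula for the Cauchy--Royden operator, a description of the kernels and images of the Schiffer operators, and decomposition lemmas which keep track of periods and harmonic measures. Unitarity is assembled from a family of adjoint identities. We need none of these steps. For a closed form, the matrix equation is one application of Stokes' theorem. In terms of the Hodge decomposition on $\RR$, the matrix turns out to be
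\[
 (\partial u+\xi,\ \ol\eta)\longmapsto(\dbar u+\ol\eta,\ \xi),
\]
and this map is unitary because $\|\partial u\|=\|\dbar u\|$.

On the sphere, $\partial u\mapsto\dbar u$ is the inverse of the Beurling transform. The idea that the isometry of this transform underlies the Grunsky inequalities is not ours. It is explicit in the work of A.~Baranov and H.~Hedenmalm \cite{BH}, and the relevant norm identity for planar domains goes back to S.~Bergman and M.~Schiffer \cite{BS}. For one quasicircle in the sphere, L.~Takhtajan and L.-P.~Teo \cite{TT} obtained a unitary block matrix of Grunsky operators from the generalized Grunsky equality. What we add is the identification of compatible triples with Hodge decompositions of closed forms. This lets the same idea carry the whole theorem, including its cohomological part.

\subsection{Outline of the paper}

Section \ref{se:prelim} fixes notation and states the classical results that we use. Section \ref{se:overfare} shows that equality of boundary values means closedness. Section \ref{se:scattering} proves the scattering theorem. Section \ref{se:applications} contains the applications, and is not needed for the main result.

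\section{Preliminaries}\label{se:prelim}

\subsection{About this section}

We recall the spaces and operators which occur in the theorem, with the normalizations of \cite{SS}. Here and in Section \ref{se:overfare} we take only definitions from that paper. None of its results, or those of its sequels, is used in our proofs.

\subsection{Assumptions throughout the paper}

\begin{enumerate}
\item $\RR$ is a compact connected Riemann surface of genus $g\geq0$.
\item $\Gamma=\Gamma_1\cup\dots\cup\Gamma_n$ is a union of disjoint quasicircles. That is, each $\Gamma_j$ has a neighbourhood with a holomorphic chart taking $\Gamma_j$ to a quasicircle in $\mathbb C$.
\item $\Sigma=\RR\setminus\Gamma$ is the disjoint union of open sets $\Sigma_1$ and $\Sigma_2$, and each $\Gamma_j$ has $\Sigma_1$ on one side and $\Sigma_2$ on the other.
\end{enumerate}
We fix these charts, with disjoint domains. We also fix smooth functions $\kappa_j$ on $\RR$, supported in the domain of the $j$th chart and equal to one near $\Gamma_j$.

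\subsection{Function spaces and forms}

One-forms on an open set $V\subseteq\RR$ carry the inner product $\iint_V\omega\wedge\ast\ol{\omega'}$. We write $\A(V)$ for the holomorphic $L^2$ one-forms, and $\Ah(V)=\A(V)\oplus\ol{\A(V)}$ for the harmonic ones. The harmonic functions $h$ with $dh\in L^2$ form the space $\Dh(V)$.

Quasicircles have zero area, by (Q3) below. We therefore regard a pair of functions or forms on $\Sigma_1$ and $\Sigma_2$ as one object, defined almost everywhere on $\RR$. In particular $\A(\Sigma)=\A(\Sigma_1)\oplus\A(\Sigma_2)$, and $\A(\RR)$ is a subspace of $\A(\Sigma)$ with the same norm.

Let $H^1(\RR)$ be the Sobolev space of $L^2$ functions whose weak differential is in $L^2$, and set
\[
 \DG=\{u\in H^1(\RR): u\text{ is harmonic on }\Sigma\}.
\]
An $L^2$ one-form $\omega$ is \emph{closed on} $\RR$ if
\[
 \iint_\RR d\varphi\wedge\omega=0
\]
for all smooth functions $\varphi$ on $\RR$. By density the same then holds for all $\varphi\in H^1(\RR)$. Examples are smooth closed forms and the forms $du$ with $u\in H^1(\RR)$.

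\subsection{Green's function and the Schiffer operators}

Green's function $\mathscr G(w;z,q)$ of $\RR$ is harmonic in $w$, apart from the singularities $-\log|w-z|$ at $z$ and $\log|w-q|$ at $q$, and is normalized to vanish at a base point \cite{Royden}. The Schiffer and Bergman kernels are
\[
 L(z,w)=\frac1{\pi i}\,\partial_z\partial_w\mathscr G,\qquad
 K(z,w)=-\frac1{\pi i}\,\partial_z\dbar_w\mathscr G .
\]
They do not depend on $q$ or on the base point.

Fix $z$ and a local coordinate near it, and define $\psi$ by $\psi(w)\,dz=\frac1{\pi i}\partial_z\mathscr G(w;z,q)$. Differentiating in $z$ removes the singularity at $q$. So $\psi$ is harmonic on $\RR\setminus\{z\}$, and
\begin{equation}\label{eq:psi}
 \psi(w)-\frac1{2\pi i\,(w-z)}\ \text{ is harmonic near } z,\qquad d\psi=L(z,\cdot)-K(z,\cdot).
\end{equation}
Here we suppress the factor $dz$. In particular, $K(z,\cdot)=-\dbar\psi$ is an anti-holomorphic form on all of $\RR$.

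For $\alpha,\beta\in\A(\Sigma)$ the Schiffer operators are
\[
 \bT\ol\beta(z)=\iint_\Sigma L(z,w)\wedge\ol{\beta(w)}\quad(z\in\Sigma),\qquad
 \bS\alpha(z)=\iint_\Sigma K(z,w)\wedge\alpha(w)\quad(z\in\RR).
\]
The first integral is a principal value. Lemma \ref{le:decomp} and Corollary \ref{co:action} will show that these define bounded operators $\bT:\ol{\A(\Sigma)}\to\A(\Sigma)$ and $\bS:\A(\Sigma)\to\A(\RR)$. Their blocks are denoted by
\[
 \bT_{j,k}:\ol{\A(\Sigma_j)}\to\A(\Sigma_k),\qquad \bS_k:\A(\Sigma_k)\to\A(\RR),
\]
and $\bR_k:\A(\RR)\to\A(\Sigma_k)$ is restriction. A bar over an operator denotes its conjugate, so that for instance $\ol\bT\alpha=\ol{\bT\ol\alpha}$.

\subsection{Quasiconformal maps and Sobolev functions}

Besides Weyl's lemma and the Poincar\'e inequality, we use the following textbook facts. For the first three see \cite{Ahlfors} and \cite[Chapter 3]{AIM}.
\begin{enumerate}[label=(Q\arabic*)]
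\item A Riemann map from the unit disk $\mathbb D$ onto either side of a quasicircle in the sphere extends to a quasiconformal homeomorphism of the sphere.
\item A quasiconformal homeomorphism $f$ of the sphere has a quasiconformal inverse, and is quasisymmetric in the spherical distance $\sigma$. Thus for every $C$ there is a $C'$ such that $\sigma(z,p)\le C\sigma(z,p')$ implies $\sigma(f(z),f(p))\le C'\sigma(f(z),f(p'))$.
\item Such a map preserves sets of zero area. Composition with it preserves $\Hloc$ and changes Dirichlet integrals by a bounded factor. Since capacity can be computed from Dirichlet integrals, it also preserves Borel sets of logarithmic capacity zero.
\end{enumerate}
For the next two see \cite[Section 4.9]{EG} and \cite[Section 6.2]{AH} respectively. The last is the Dirichlet principle.
\begin{enumerate}[label=(S\arabic*)]
\item A locally square-integrable function on an open planar set is in $\Hloc$ if it is locally absolutely continuous on almost every horizontal and vertical line, with partial derivatives in $L^2_{\mathrm{loc}}$. Every continuous function in $\Hloc$ has these properties.
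\item If $v\in\Hloc$ on an open planar set, then every $p$ outside a Borel set of logarithmic capacity zero is a Lebesgue point of $v$. That is, $r^{-2}\iint_{B(p,r)}|v-c|\,dA\to0$ as $r\to0$, for some number $c$.
\item Any element of $H^1(\RR)$ can be made harmonic on $\Sigma_k$ by subtracting an element of $H^1_0(\Sigma_k)$, the closure of $C_c^\infty(\Sigma_k)$ in $H^1(\RR)$.
\end{enumerate}

\section{Overfare of harmonic functions and one-forms}\label{se:overfare}

\subsection{About this section}

We recall what it means for two functions, or two one-forms, to have the same boundary values. We then turn each notion into a condition on $\RR$ which does not mention the boundary.

\subsection{CNT boundary values and gluing of functions}

Use the $j$th chart to regard $\Gamma_j$ as a planar quasicircle. Let $f_k$ be a Riemann map from $\mathbb D$ onto the side of this curve corresponding to $\Sigma_k$, extended to the sphere by (Q1). The dependence of $f_k$ on $j$ is left implicit.

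The \emph{conformally non-tangential} (CNT) limit of a function $h$ from $\Sigma_k$ at $p\in\Gamma_j$ is the non-tangential limit of $h\circ f_k$ at $f_k^{-1}(p)$, taken from within $\mathbb D$. A Borel set $I\subset\Gamma_j$ is \emph{null} for $\Sigma_k$ if $f_k^{-1}(I)$ has logarithmic capacity zero. In \cite[Section 3.2]{SS} any conformal chart of a collar may take the place of $f_k^{-1}$. This gives the same notions, because the transition maps extend analytically across the circle by reflection.

Two functions $h_k\in\Dh(\Sigma_k)$, $k=1,2$, \emph{have the same boundary values on} $\Gamma_j$ if their CNT limits exist and agree outside a set which is null for both sides. If this holds for every $j$, then each function is called the \emph{overfare} of the other.

\begin{lemma}[Gluing lemma]\label{le:glue}
Let $h=(h_1,h_2)\in\Dh(\Sigma)$. Then $h_1$ and $h_2$ have the same boundary values on $\Gamma_j$ if and only if $h$ is of class $H^1$ in a neighbourhood of $\Gamma_j$. In particular, $h_1$ is the overfare of $h_2$ if and only if $h\in\DG$.
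\end{lemma}

\begin{proof}
We work in the chart. Say that $z$ tends to a point $p$ of a curve $\gamma$ non-tangentially if $|z-p|/\dist(z,\gamma)$ stays bounded. For the circle this is the usual notion. Near our curves the Euclidean and spherical distances are comparable. So (Q2), with $p'$ ranging over the curve, shows that $f_k$ and $f_k^{-1}$ preserve non-tangential approach, on both sides of the curve. Hence CNT approach to $p\in\Gamma_j$ from $\Sigma_k$ is the same as non-tangential approach to $p$ within $\Sigma_k$.

Suppose that $h$ is of class $H^1$ near $\Gamma_j$. Let $p\in\Gamma_j$ be a Lebesgue point of $h$, with value $c$. If $z\notin\Gamma_j$ is close to $p$ and $|z-p|\le C\delta$, where $\delta=\dist(z,\Gamma_j)$, then the mean value property on $B(z,\delta)$ gives
\[
 |h(z)-c|\le\frac1{\pi\delta^2}\iint_{B(p,(C+1)\delta)}|h-c|\,dA .
\]
The right side tends to zero as $z\to p$. So both CNT limits at $p$ equal $c$. By (S2) and (Q3), the remaining points of $\Gamma_j$ lie in a set which is null for both sides.

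Conversely, suppose that the boundary values agree. For a small $\varepsilon>0$ put
\[
 v(t,\theta)=h\big(f_1(e^{t+i\theta})\big),\qquad 0<|t|<\varepsilon .
\]
By (Q3), on this set $v$ is a continuous $\Hloc$ function with square-integrable gradient. By (S1) and Fubini's theorem, for almost every $\theta$ the function $v(\cdot,\theta)$ is locally absolutely continuous on each side of $t=0$, with square-integrable derivative.

Radial approach to the circle is non-tangential from both sides, and sets of capacity zero have length zero. So for almost every $\theta$ the two one-sided limits of $v(\cdot,\theta)$ at $t=0$ are the two CNT limits of $h$ at $f_1(e^{i\theta})$, and they are equal. Thus $v$ is absolutely continuous across $t=0$ on almost every line $\theta=\text{const}$. Integrating along these lines from a fixed $t_0\neq0$ shows that $v$ is square-integrable near $t=0$. Also $v$ is absolutely continuous on almost every line $t=\text{const}$, by (S1). So (S1) gives $v\in\Hloc$ on $|t|<\varepsilon$, and (Q3) transfers this to $h$.
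\end{proof}

\subsection{Overfare of one-forms}

For $H\in\Dh(\Sigma_k)$ and $\omega_k\in\Ah(\Sigma_k)$, define $\int_{\partial_j\Sigma_k}H\omega_k$ as the limit as $r\nearrow1$ of the integrals over the curves $f_k(\{|z|=r\})$ near $\Gamma_j$. These curves are oriented as the boundary of $\Sigma_k$. By Stokes' theorem the limit exists, and
\begin{equation}\label{eq:pairing}
 \int_{\partial_j\Sigma_k}H\omega_k=\iint_{\Sigma_k}d(\kappa_jH)\wedge\omega_k .
\end{equation}

\begin{definition}\label{de:same}
Forms $\omega_k\in\Ah(\Sigma_k)$, $k=1,2$, \emph{have the same boundary values} if
\[
 \int_{\partial_j\Sigma_1}H_1\omega_1=-\int_{\partial_j\Sigma_2}H_2\omega_2,\qquad j=1,\dots,n,
\]
whenever $H_1\in\Dh(\Sigma_1)$ is the overfare of $H_2\in\Dh(\Sigma_2)$.
\end{definition}

This is the condition of \cite[Sections 5.4 and 6.3]{SS}, written out. There the boundary value of a form is the functional on $H^{1/2}$ given by the pairing above, and the overfare of functionals is minus the transpose of the overfare of functions.

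\begin{proposition}\label{pr:closed}
The forms $\omega_1$ and $\omega_2$ have the same boundary values if and only if $\omega=(\omega_1,\omega_2)$ is closed on $\RR$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:glue} and \eqref{eq:pairing}, Definition \ref{de:same} says that
\begin{equation}\label{eq:test}
 \iint_\RR d(\kappa_ju)\wedge\omega=0\qquad\text{for all }u\in\DG\text{ and all }j .
\end{equation}
This holds if $\omega$ is closed on $\RR$.

Conversely, assume \eqref{eq:test}. Since $\omega$ is smooth and closed in $\Sigma$, the continuous functional $\varphi\mapsto\iint d\varphi\wedge\omega$ on $H^1(\RR)$ vanishes on $H^1_0(\Sigma_1)$ and $H^1_0(\Sigma_2)$. It also vanishes on each $u\in\DG$, by \eqref{eq:test}, because $u-\sum_j\kappa_ju\in C_c^\infty(\Sigma)$. Applying (S3) to each side in turn shows that these three spaces span $H^1(\RR)$.
\end{proof}

We can now state the hypothesis of the scattering theorem, which is that of \cite[Section 6.4]{SS}.

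\begin{definition}\label{de:compatible}
Let $\omega_k=\alpha_k+\ol\beta_k\in\Ah(\Sigma_k)$ and $\zeta=\xi+\ol\eta\in\Ah(\RR)$, where $\alpha_k,\beta_k,\xi,\eta$ are holomorphic. Then $\omega_1$ and $\omega_2$ are \emph{compatible with respect to} $\zeta$ if
\begin{enumerate}
\item they have the same boundary values;
\item $\omega_k-\zeta$ is exact on $\Sigma_k$ for $k=1,2$;
\item $\bS_1\alpha_1+\bS_2\alpha_2=\xi$ and $\ol\bS_1\ol\beta_1+\ol\bS_2\ol\beta_2=\ol\eta$.
\end{enumerate}
\end{definition}

\section{Scattering}\label{se:scattering}

\subsection{About this section}

We split $\A(\Sigma)$ into two orthogonal summands and compute the Schiffer operators on each of them. The scattering theorem is then read off from these formulas.

\subsection{Decomposition of forms and the action of the Schiffer operators}

\begin{lemma}[Hodge decomposition]\label{le:decomp}
There are orthogonal decompositions
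\[
 \A(\Sigma)=\partial\DG\oplus\A(\RR),\qquad \ol{\A(\Sigma)}=\dbar\DG\oplus\ol{\A(\RR)},
\]
and $\|\partial u\|=\|\dbar u\|$ for all $u\in H^1(\RR)$.
\end{lemma}

\begin{proof}
Since $d\ol u$ is closed on $\RR$,
\[
 \|\partial u\|^2-\|\dbar u\|^2=i\iint_\RR du\wedge d\ol u=0 .
\]
Hence $\|du\|^2=2\|\partial u\|^2$, and by the Poincar\'e inequality $\partial H^1(\RR)$ is a closed subspace of $L^2$. An $L^2$ form of type $(1,0)$ is orthogonal to this subspace exactly when it is closed on $\RR$. By Weyl's lemma, this means that it lies in $\A(\RR)$.

So any $\alpha\in\A(\Sigma)$ is an orthogonal sum $\partial u+\xi$ with $u\in H^1(\RR)$ and $\xi\in\A(\RR)$. On $\Sigma$ the form $\partial u=\alpha-\xi$ is holomorphic, so $u\in\DG$ by Weyl's lemma again. The inclusion $\partial\DG\subseteq\A(\Sigma)$ is clear. Conjugation gives the second decomposition.
\end{proof}

\begin{lemma}[Cauchy--Pompeiu formula]\label{le:pompeiu}
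Let $\alpha,\beta\in\A(\Sigma)$, and suppose that $\omega=\alpha+\ol\beta$ is closed on $\RR$. Then on $\Sigma$
\[
 \alpha=\bS\alpha-\bT\ol\beta,\qquad \ol\beta=\ol\bS\,\ol\beta-\ol\bT\alpha .
\]
\end{lemma}

\begin{proof}
Fix $z\in\Sigma$, let $\psi$ be as in \eqref{eq:psi}, and let $B_\varepsilon$ be the coordinate disk $|w-z|<\varepsilon$. Choose a smooth function $\kappa$, equal to one near $z$ and supported in a coordinate disk in $\Sigma$. We apply closedness to the smooth function $(1-\kappa)\psi$, and the ordinary Stokes theorem to $\kappa\psi\omega$. For small $\varepsilon$ this gives
\[
 \iint_{\RR\setminus B_\varepsilon}d\psi\wedge\omega=-\oint_{|w-z|=\varepsilon}\psi\,\omega .
\]
By \eqref{eq:psi}, the integrand on the left is $L(z,\cdot)\wedge\ol\beta-K(z,\cdot)\wedge\alpha$. The right side tends to $-\alpha(z)$, because
\[
 \oint\frac{dw}{w-z}=2\pi i,\qquad \oint\frac{d\ol w}{w-z}=0 .
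\]
So the principal value exists, and $\bT\ol\beta-\bS\alpha=-\alpha$. For the second formula, apply the first to $\ol\omega$ and conjugate.
\end{proof}

\begin{corollary}\label{co:action}
For $u\in\DG$ and $\xi\in\A(\RR)$,
\[
 \bS(\partial u+\xi)=\xi,\qquad \ol\bT(\partial u+\xi)=-\dbar u .
\]
\end{corollary}

\begin{proof}
The form $K(z,\cdot)$ is smooth, closed and of type $(0,1)$. Therefore
\[
 \bS\partial u(z)=\iint_\RR K(z,\cdot)\wedge du=0,
\]
and by conjugation $\ol\bS\,\dbar u=0$ as well. Now apply Lemma \ref{le:pompeiu} to the closed form $du+\xi$. Its first formula, in the case $u=0$, gives $\bS\xi=\xi$. Its second formula gives $\dbar u=-\ol\bT(\partial u+\xi)$.
\end{proof}

\subsection{Unitarity of the scattering matrix}

The following contains both scattering theorems of \cite[Section 8.4]{SS}.

\begin{theorem}[Scattering matrix]\label{th:main}
The operator
\[
 \bM=\begin{pmatrix}
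 -\ol\bT_{1,1}&-\ol\bT_{2,1}&\ol\bR_1\\
 -\ol\bT_{1,2}&-\ol\bT_{2,2}&\ol\bR_2\\
 \bS_1&\bS_2&0
 \end{pmatrix}
\]
is unitary from $\A(\Sigma_1)\oplus\A(\Sigma_2)\oplus\ol{\A(\RR)}$ onto $\ol{\A(\Sigma_1)}\oplus\ol{\A(\Sigma_2)}\oplus\A(\RR)$. For forms $\omega_k=\alpha_k+\ol\beta_k\in\Ah(\Sigma_k)$ and $\zeta=\xi+\ol\eta\in\Ah(\RR)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega_1$ and $\omega_2$ are compatible with respect to $\zeta$.
\item $\bM(\alpha_1,\alpha_2,\ol\eta)=(\ol\beta_1,\ol\beta_2,\xi)$.
\item $\omega_k=dh_k+\zeta$ on $\Sigma_k$ for $k=1,2$, where $h_1$ is the overfare of $h_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\alpha=(\alpha_1,\alpha_2)$, $\beta=(\beta_1,\beta_2)$ and $\omega=\alpha+\ol\beta$. By definition,
\[
 \bM(\alpha,\ol\eta)=(-\ol\bT\alpha+\ol\eta,\ \bS\alpha).
\]
So Corollary \ref{co:action} gives
\begin{equation}\label{eq:M}
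 \bM(\partial u+\xi,\ \ol\eta)=(\dbar u+\ol\eta,\ \xi),\qquad u\in\DG,\quad \xi,\eta\in\A(\RR).
\end{equation}
By Lemma \ref{le:decomp}, the inputs in \eqref{eq:M} exhaust the domain and the outputs exhaust the target. By the same lemma, input and output both have squared norm $\|\partial u\|^2+\|\xi\|^2+\|\eta\|^2$. Hence $\bM$ is unitary.

(a)$\Rightarrow$(b). By Proposition \ref{pr:closed}, $\omega$ is closed on $\RR$. So $\ol\beta=-\ol\bT\alpha+\ol\bS\,\ol\beta$ by Lemma \ref{le:pompeiu}. Condition (3) of compatibility says that $\ol\bS\,\ol\beta=\ol\eta$ and $\bS\alpha=\xi$, and (b) follows.

(b)$\Rightarrow$(c). Write $\alpha=\partial u+\xi'$ by Lemma \ref{le:decomp}. Comparing (b) with \eqref{eq:M} gives $\xi'=\xi$ and $\ol\beta=\dbar u+\ol\eta$. Thus $\omega=du+\zeta$. By Lemma \ref{le:glue} we may take $h_k=u|_{\Sigma_k}$.

(c)$\Rightarrow$(a). By Lemma \ref{le:glue}, $\omega=du+\zeta$ with $u\in\DG$. This form is closed on $\RR$, so condition (1) holds by Proposition \ref{pr:closed}. Condition (2) is evident, and condition (3) follows from Corollary \ref{co:action} and its conjugate.
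\end{proof}

\begin{remark}
If $g=0$, then $\A(\RR)=\{0\}$, and the last row and column of $\bM$ disappear. Condition (c) then says that $\omega_1$ is the exact overfare of $\omega_2$, which is the hypothesis of the genus zero theorem in \cite{SS}.
\end{remark}

\begin{remark}
One could also express equality of boundary values by asking that primitives of $\omega_1-\zeta$ and $\omega_2-\zeta$ have CNT limits differing by a constant on each $\Gamma_j$, outside a null set. The theorem is unchanged if this replaces condition (1). Indeed, (c) implies this condition, and by Lemma \ref{le:glue} the condition makes $\omega$ closed near each $\Gamma_j$, hence on $\RR$.
\end{remark}

\begin{remark}
The proof of unitarity used only that $\Gamma$ is closed and has zero area. Quasicircles are needed to interpret $\bM$ in terms of boundary values.
\end{remark}

\section{Index theorem and the period mapping}\label{se:applications}

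\subsection{About this section}

We first show that overfare exists, and then study the restriction of closed forms to $\Sigma_2$. Both applications come from this one map.

\subsection{Existence of overfare}

The next result is known \cite{SStrans,SS}. We include a proof, which combines the Dirichlet principle with extension by quasiconformal reflection as in \cite{GLV}; compare also \cite{WZ}.

\begin{proposition}\label{pr:exist}
Restriction is a bijection from $\DG$ onto $\Dh(\Sigma_2)$. Equivalently, every element of $\Dh(\Sigma_2)$ has exactly one overfare.
\end{proposition}

\begin{proof}
Let $h\in\Dh(\Sigma_2)$. For each $j$, the function $v=h\circ f_2$ has finite Dirichlet integral on an annulus $r<|z|<1$. Extend it by $v(z)=v(1/\ol z)$. Its two radial limits exist and agree almost everywhere on the circle, so the extension is in $\Hloc$ by (S1). By (Q3), $v\circ f_2^{-1}$ is an $\Hloc$ extension of $h$ across $\Gamma_j$. Cutting off inside $\Sigma_1$, we obtain an extension of $h$ in $H^1(\RR)$. Now (S3) makes this extension harmonic on $\Sigma_1$ without changing it on $\Sigma_2$.

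Next suppose that $u\in\DG$ vanishes on $\Sigma_2$. Each function $(\kappa_ju)\circ f_1$ is of class $H^1$ and vanishes outside $\mathbb D$. It is therefore the $H^1$ limit of its dilates with compact support in $\mathbb D$. Hence $du$ is an $L^2$ limit of differentials of $H^1$ functions with compact support in $\Sigma_1$. Since $u$ is harmonic on $\Sigma_1$, the form $du$ is orthogonal to all of these. So $du=0$, and $u=0$.
\end{proof}

By Theorem \ref{th:main}(c), it follows that a compatible $\omega_1$ exists whenever $\omega_2-\zeta$ is exact on $\Sigma_2$. It is unique if $\Sigma_2$ is connected.

\subsection{Index of the Schiffer operator}

Let $\mathcal Z=d\DG\oplus\Ah(\RR)$, and let $\rho:\mathcal Z\to\Ah(\Sigma_2)$ be restriction. By Lemma \ref{le:decomp}, the map
\[
 du+\xi+\ol\eta\longmapsto(\ol\beta,\xi),\qquad \ol\beta=\dbar u+\ol\eta,
\]
is a bijection from $\mathcal Z$ onto $\ol{\A(\Sigma)}\oplus\A(\RR)$. By Corollary \ref{co:action}, the holomorphic part of $du+\xi+\ol\eta$ is $-\bT\ol\beta+\xi$. In these coordinates
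\begin{equation}\label{eq:rho}
 \rho(\ol\beta_1,\ol\beta_2,\xi)=\big(\Theta(\ol\beta_1,\xi)-\bT_{2,2}\ol\beta_2\big)+\ol\beta_2,
\end{equation}
where $\Theta:\ol{\A(\Sigma_1)}\oplus\A(\RR)\to\A(\Sigma_2)$ is defined by
\[
 \Theta(\ol\beta_1,\xi)=-\bT_{1,2}\ol\beta_1+\bR_2\xi .
\]

\begin{theorem}\label{th:index}
The operator $\bT_{1,2}$ is Fredholm, and
\[
 \Index\bT_{1,2}=\tfrac12\big(\chi(\Sigma_2)-\chi(\Sigma_1)\big).
\]
In particular, the index is $g_1-g_2$ if the sides are connected and have genera $g_1$ and $g_2$. It is $1-n-g$ if $\Sigma_1$ consists of $n$ disks.
\end{theorem}

\begin{proof}
Let $b_0$ and $b_1$ be the Betti numbers of $\Sigma_2$. By Proposition \ref{pr:exist}, $\rho$ maps $d\DG$ onto the exact forms in $\Ah(\Sigma_2)$, with kernel of dimension $b_0-1$. The exact forms have codimension $b_1$. Indeed, each component of $\Sigma_2$ is a deformation retract of its bordered closure, which is a retract of its compact double. So every cohomology class contains the restriction of a harmonic form on the double.

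Thus $\rho|_{d\DG}$ has index $b_0-1-b_1=\chi(\Sigma_2)-1$, and $\rho$ has index $\chi(\Sigma_2)-1+2g$. By the triangular form of \eqref{eq:rho}, the kernel and cokernel of $\Theta$ are isomorphic to those of $\rho$. Removing the $g$-dimensional summand $\A(\RR)$ from the domain of $\Theta$, we find that
\[
 \Index\bT_{1,2}=\chi(\Sigma_2)-1+g .
\]
Finally, $\chi(\Sigma_1)+\chi(\Sigma_2)=2-2g$.
\end{proof}

\subsection{The generalized period map}

Assume now that $\Sigma_1$ consists of $n$ disks, so that $\Sigma_2$ is connected. A form on $\Sigma_2$ is \emph{semi-exact} if its periods around the boundary curves vanish. The period map of \cite[Section 9.3]{SS} is
\[
 \Upsilon:\ol{\A(\Sigma_1)}\oplus\A(\RR)\to\A(\Sigma_1)\oplus\ol{\A(\RR)},\qquad
 \Upsilon(\ol\beta_1,\xi)=(-\bT_{1,1}\ol\beta_1+\bR_1\xi,\ \ol\bS_1\ol\beta_1).
\]

\begin{theorem}\label{th:period}
The map $\Theta$ is an isomorphism onto the space of semi-exact forms in $\A(\Sigma_2)$, and $\|\Upsilon\|<1$.
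\end{theorem}

\begin{proof}
A form in $\Ah(\Sigma_2)$ is semi-exact exactly when it is cohomologous to the restriction of some $\zeta\in\Ah(\RR)$, and this $\zeta$ is unique. By Proposition \ref{pr:exist}, $\rho$ is therefore a bijection onto the semi-exact harmonic forms. Setting $\ol\beta_2=0$ in \eqref{eq:rho} shows that $\Theta$ is a bounded bijection onto the semi-exact holomorphic forms. These form a closed subspace, so $\|\Theta x\|\ge c\|x\|$ for some $c>0$.

For $x=(\ol\beta_1,\xi)$, apply the unitary operator $\ol\bM$ to $(\ol\beta_1,0,\xi)$. This gives
\[
 \|\Upsilon x\|^2+\|\Theta x\|^2=\|x\|^2,
\]
and hence $\|\Upsilon\|^2\le1-c^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Adams, D. R.; Hedberg, L. I. Function spaces and potential theory. Grundlehren der mathematischen Wissenschaften 314, Springer, 1996.

\bibitem{Ahlfors} Ahlfors, L. V. Lectures on quasiconformal mappings. Second edition. University Lecture Series 38, American Mathematical Society, 2006.

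\bibitem{AIM} Astala, K.; Iwaniec, T.; Martin, G. Elliptic partial differential equations and quasiconformal mappings in the plane. Princeton University Press, 2009.

\bibitem{BH} Baranov, A.; Hedenmalm, H. Boundary properties of Green functions in the plane. Duke Math. J. {\bf 145} (2008), 1--24. arXiv:math/0608493.

\bibitem{BS} Bergman, S.; Schiffer, M. Kernel functions and conformal mapping. Compositio Math. {\bf 8} (1951), 205--249.

\bibitem{EG} Evans, L. C.; Gariepy, R. F. Measure theory and fine properties of functions. CRC Press, 1992.

\bibitem{GLV} Gol'dshtein, V. M.; Latfullin, T. G.; Vodop'yanov, S. K. Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains. Siberian Math. J. {\bf 20} (1979), 298--301.

\bibitem{Royden} Royden, H. L. Function theory on compact Riemann surfaces. J. Analyse Math. {\bf 18} (1967), 295--327.

\bibitem{SStrans} Schippers, E.; Staubach, W. Transmission of harmonic functions through quasicircles on compact Riemann surfaces. Ann. Acad. Sci. Fenn. Math. {\bf 45} (2020), 1111--1134.

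\bibitem{SS} Schippers, E.; Staubach, W. A scattering theory of harmonic one-forms on Riemann surfaces. arXiv:2112.00835 (2021).

\bibitem{SSfun} Schippers, E.; Staubach, W. Overfare of harmonic functions on Riemann surfaces. New York J. Math. {\bf 31} (2025), 321--367.

\bibitem{SSform} Schippers, E.; Staubach, W. Overfare of harmonic one-forms on Riemann surfaces. New York J. Math. {\bf 30} (2024), 1437--1478.

\bibitem{SSI} Schippers, E.; Staubach, W. Scattering theory on Riemann surfaces I: Schiffer operators, cohomology, and index theorems. arXiv:2506.08160 (2025).

\bibitem{SSII} Schippers, E.; Staubach, W. Scattering theory on Riemann surfaces II: The scattering matrix and generalized period mappings. arXiv:2506.08166 (2025).

\bibitem{TT} Takhtajan, L. A.; Teo, L.-P. Weil--Petersson metric on the universal Teichm\"uller space. Mem. Amer. Math. Soc. {\bf 183} (2006), no. 861.

\bibitem{VW} Viklund, F.; Wang, Y. Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. Geom. Funct. Anal. {\bf 30} (2020), 289--321.

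\bibitem{WZ} Wei, H.; Zinsmeister, M. Dirichlet spaces over chord-arc domains. arXiv:2407.11577 (2024).

\end{thebibliography}
\end{document}
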